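\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand\RR{\mathbb R}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fz{\mathfrak z}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{de}{Definition}

\begin{document}
\title{An elementary classification of nilpotent metric Lie algebras
up to dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kath \cite{K} classified the real nilpotent metric Lie algebras of dimension
at most 10 by means of quadratic cohomology. We give a self-contained proof
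that uses only linear algebra. It also shows that four entries of her list
repeat other entries and that three entries are decomposable. There are
exactly 52 non-abelian indecomposable algebras.
\end{abstract}
\tableofcontents

\section{Introduction}

In \cite{K} Kath listed the indecomposable nilpotent metric Lie algebras of
dimension at most 10. A metric Lie algebra is a finite-dimensional real Lie
algebra with a non-degenerate invariant symmetric bilinear form, and
isomorphisms are required to be isometries. Throughout we refer to the revised
arXiv version of \cite{K}, in which case~3 of the list has been corrected.

The proof in \cite{K} is an application of the structure theory of Kath and
Olbrich \cite{KO2}. That theory uses a canonical isotropic ideal to describe a
metric Lie algebra by a Lie algebra $\fl$, an orthogonal $\fl$-module $\fa$ and
an admissible class in a quadratic cohomology set. One then has to decide which
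$\fl$ carry admissible classes, compute their cohomology and their automorphism
groups, and find the orbits.

We know of no other proof of the whole result, although parts of it are covered
by other methods. Double extensions were used up to dimension 7 by Favre and
Santharoubane \cite{FS}, and recently for solvable algebras in \cite{BR}. Noui
and Revoy \cite{NR} reduced the two-step case to alternating trilinear forms.
Benito, de-la-Concepci\'on and Laliena \cite{BCL} used invariant forms on free
nilpotent Lie algebras to treat two generators up to step 5 and three
generators up to step 3. Later work such as \cite{C} and \cite{CBR} takes the
list from \cite{K}.

Our proof needs no cohomology, no admissibility conditions and no
classification of auxiliary Lie algebras. It starts from the observation that
up to dimension 10 the quotient $\fg'/\fz$ of the derived algebra by the centre
is abelian (Proposition~\ref{Pab}). So we can work with the centre in place of
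the canonical ideal. The bracket is then given by a few vectors and commuting
operators, which we bring into normal form by changes of basis.

Several ingredients are borrowed. Metric Lie algebras with abelian $\fg'/\fz$
are the twofold extensions of \cite{KO1}, and Lemmas \ref{Lshift} and
\ref{Ljac} below are versions of statements in that paper; we include their
short proofs. For the description of a metric Lie algebra by its 3-form see
\cite{NR,PU}. Divisibility of this form by a vector was used as an invariant in
\cite{DPU}. In the case of two generators we use the idea of Macaulay's inverse
systems \cite{M}, which is also close in spirit to \cite{BCL}. The normal forms
and their names are those of \cite{K}.

The theorem in \cite{K} says that each non-abelian indecomposable algebra is
isomorphic to exactly one entry of the list. We prove that the list is
complete. The uniqueness assertion is false as it stands: the four entries of
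case~4 with data $(\alpha_6,\gamma_0)$ or $(\alpha_6',\gamma_0)$ are isomorphic
to those with data $(\alpha_6,0)$ or $(\alpha_6',0)$. We give an explicit
isomorphism, and we prove uniqueness once these four entries are deleted. We
also show that the only decomposable entries are the three with data
$(\alpha_1,0)$ in case~5.

Sections \ref{S2} and \ref{S3} reduce the problem to linear algebra. In
Section~\ref{S4} we find the normal forms, one dimension of the centre after
the other, and collect them in Theorem~\ref{T}.

\section{Metric Lie algebras and trivectors}\label{S2}

Let $\fg$ be a metric Lie algebra with centre $\fz$. Invariance of the inner
product gives $\fg'=\fz^\perp$.

\begin{de}
We call $\fg$ reduced if $\fg\ne0$ and $\fz\subset\fg'$.
\end{de}

A non-isotropic central vector spans an orthogonal direct summand. Hence every
non-abelian indecomposable metric Lie algebra is reduced. If $\fg$ is reduced,
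then $\fz$ is the radical of the inner product on $\fg'$.

We identify $\fg$ with $\fg^*$ and write exterior products without the sign
$\wedge$. The bracket is encoded in the trivector
\[
\omega\in\Lambda^3\fg,\qquad \omega(u,v,w)=\la[u,v],w\ra .
\]
Bivectors are identified with antisymmetric operators by
$(ab)(u)=\la a,u\ra b-\la b,u\ra a$. The \emph{support} of a $k$-vector $\eta$
is the smallest subspace $V$ with $\eta\in\Lambda^kV$. It is spanned by the
contractions of $\eta$ with $k-1$ linear forms. Thus the support of a bivector
is its image, and
\begin{equation}\label{supp}
\supp\omega=\fg'.
\end{equation}

\begin{lm}\label{Liso}
Two reduced metric Lie algebras $\fg_1,\fg_2$ are isomorphic if and only if
some bijective isometry $\fg_1'\to\fg_2'$ maps $\omega_1$ to $\omega_2$.
\end{lm}
\begin{proof}
By Witt's theorem such a map extends to an isometry $\fg_1\to\fg_2$; both
spaces arise from $\fg_i'/\fz_i$ by adding $\dim\fz_i$ hyperbolic planes. An
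isometry preserves the bracket if and only if it preserves the trivector.
\end{proof}

So we may apply any isometry of $\fg'$ to $\omega$. We call this a
\emph{substitution} and say that the result is \emph{equivalent} to $\omega$.
In particular, we may change the basis of $\fz$ arbitrarily, and we may add
central vectors to the basis vectors of a complement of $\fz$ in $\fg'$.

\begin{lm}\label{Lshift}
The following changes replace $\omega$ by an equivalent trivector.
\begin{itemize}
\item[(i)] Let $\omega=\gamma+\sum_k\beta_ka_k$, where $\gamma\in\Lambda^3\fz$,
$\beta_k\in\Lambda^2\fz$ and the $a_k$ form a basis of a complement of $\fz$ in
$\fg'$. Add an element of $\sum_k\beta_k\wedge\fz$ to $\gamma$.
\item[(ii)] Let $\omega=x_1x_2y+x_1B_1+x_2B_2$, where $x_1,x_2\in\fz$,
$\fg'=\RR x_1\oplus\RR x_2\oplus V$, $y\in V$ and $B_i\in\Lambda^2V$. Add an
element of $\supp B_1+\supp B_2$ to $y$.
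\end{itemize}
\end{lm}
\begin{proof}
For (i) substitute $a_k\mapsto a_k+z_k$ with $z_k\in\fz$. For (ii) take
$\varphi,\psi\in V^*$ and substitute $v\mapsto v+\varphi(v)x_2-\psi(v)x_1$ for
$v\in V$. This adds $x_1x_2(\iota_\varphi B_1+\iota_\psi B_2)$ to $\omega$.
\end{proof}

\section{The derived algebra modulo the centre}\label{S3}

From now on $\fg$ is a reduced nilpotent metric Lie algebra of dimension at
most 10. We put
\[
d=\dim\fz=\dim\fg/\fg',\qquad W=\fg'/\fz .
\]
Then $d$ is the minimal number of generators of $\fg$, so $d\ge2$. The quotient
$W$ is a metric Lie algebra of dimension at most $10-2d$, on which $\fg$ acts
by antisymmetric operators. Let $\fg=\fg^1\supset\fg^2\supset\cdots$ be the
lower central series and let $W_k$ be the image of $\fg^{k+2}$ in $W$. We have
\[
W_0=W,\qquad W_{k+1}=[\fg,W_k],\qquad [W_i,W_j]\subset W_{i+j+2},
\]
and the $W_k$ decrease strictly until they reach $0$.

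\begin{pr}\label{Pab}
The Lie algebra $W$ is abelian.
\end{pr}
\begin{proof}
Suppose that $W'\ne0$. Since $W'$ is the support of a non-zero trivector,
$\dim W'\ge3$. From $W'\subset W_2$ we get $\dim W\ge5$, hence $d=2$ and
$\dim W\le6$. As $\fg$ has two generators, $W_0/W_1$ is a line. Therefore
$W'=[W_0,W_1]\subset W_3$, which forces $\dim W=6$ and $\dim W_1/W_2=1$.

Because $W_0/W_1$ and $W_1/W_2$ are lines, a non-zero alternating 3-form on $W$
cannot vanish on $W_0\times W_1\times W_2$. Thus $0\ne[W_1,W_2]\subset W_5$,
and $\dim W_k=6-k$ for $k\le6$. Choose $X\in\fg$ outside the five proper
subspaces $\{X\mid [X,W_k]\subset W_{k+2}\}$, $0\le k\le4$. Then $(\ad X)^5$
has rank one on $W$. But it is antisymmetric, so its rank is even.
\end{proof}

We identify $W$ with a complement of $\fz$ in $\fg'$ and choose a basis $(x_i)$
of $\fz$. By Proposition~\ref{Pab}, $\omega$ has no component in $\Lambda^3W$.
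Hence
\begin{equation}\label{omega}
\omega=\gamma+\sum_{i<j}x_ix_jw_{ij}+\sum_ix_iD_i,\qquad
\gamma\in\Lambda^3\fz,\quad w_{ij}=-w_{ji}\in W,\quad D_i\in\Lambda^2W.
\end{equation}

\begin{lm}\label{Ljac}
Let $\fz$ be any isotropic subspace of a pseudo-Euclidean space and let
$\fz^\perp=\fz\oplus W$. A trivector of the form \eqref{omega} defines a
nilpotent Lie bracket if and only if the $D_i$ are commuting nilpotent
operators and, for distinct indices,
\begin{gather}
D_iw_{jk}+D_jw_{ki}+D_kw_{ij}=0,\label{J3}\\
\la w_{ij},w_{kl}\ra+\la w_{jk},w_{il}\ra+\la w_{ki},w_{jl}\ra=0.\label{J4}
\end{gather}
\end{lm}
\begin{proof}
Choose $X_i\perp W$ with $\la X_i,x_j\ra=\delta_{ij}$. The space $\fz$ is
central, all brackets lie in $\fz^\perp$, and for $u,v\in W$ we have
\begin{equation}\label{br}
[X_i,X_j]\equiv w_{ij},\qquad [X_i,u]\equiv D_iu,\qquad [u,v]\equiv0
\pmod\fz .
\end{equation}
The Jacobi identity means that the alternating form
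\[
\la[u_1,u_2],[u_3,u_4]\ra+\la[u_2,u_3],[u_1,u_4]\ra+\la[u_3,u_1],[u_2,u_4]\ra
\]
vanishes. Take some arguments among the $X_i$ and the others in $W$. With at
most one $X_i$ all terms are zero. With two, three and four we obtain
$D_iD_j=D_jD_i$, \eqref{J3} and \eqref{J4}, respectively. Finally, the adjoint
action is trivial on $\fz$ and modulo $\fz^\perp$, and on $\fz^\perp/\fz$ it is
given by the span of the $D_i$. This proves the assertion on nilpotency.
\end{proof}

For our algebra $\fg$, \eqref{br} shows that $W_{k+1}=\sum_iD_iW_k$ and that
the $w_{ij}$ generate $W$ as a module over the $D_i$. We will also use that a
nilpotent antisymmetric operator on a space of dimension at most two is zero,
since its rank is even.

\section{Normal forms in dimension $\le10$}\label{S4}

In a normal form, the $x_i$ and the $y_i$ are bases of two isotropic spaces
with $\la x_i,y_j\ra=\delta_{ij}$, and the $a_k$ are a basis of a
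non-degenerate space $\fa$ orthogonal to both. The Lie algebra is spanned by
$\fa$ and by those pairs $x_i,y_i$ for which $x_i$ occurs in the trivector.
Following \cite{K} we put
\begin{align*}
\alpha_1&=(x_1x_3+x_2x_4)a_1+(x_2x_3+x_1x_4)a_2,&
\alpha_5&=x_1x_3a_1+x_1x_4a_2,\\
\alpha_2&=(x_1x_3-x_2x_4)a_1+(x_2x_3+x_1x_4)a_2,&
\alpha_6&=x_1x_3a_1+x_2x_4a_2,\\
\alpha_3&=x_1x_3a_1+(x_2x_3+x_1x_4)a_2,&
\alpha_7&=x_1x_3a_1,\\
\alpha_4&=x_1x_3a_1+x_2x_3a_2,&
\gamma_0&=x_2x_3x_4 .
\end{align*}
The basis $(a_k)$ is orthonormal, with $\la a_k,a_k\ra=\eps_k=\pm1$. There is
one exception: if $\fa$ is indefinite, then in $\alpha_1,\dots,\alpha_4$ we use
a Witt basis, that is, $a_1,a_2$ are isotropic and $\la a_1,a_2\ra=1$. The
forms $\alpha_2,\alpha_3$ are used only for indefinite $\fa$. The letter
$\kappa$ stands for $0$ or $1$.

The next lemma serves for both $d=4$ and $d=3$.

\begin{lm}\label{Lpencil}
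Let $\alpha=\sum_{i=1}^2x_i(x_3b_i+x_4c_i)$, where $b_1,b_2$ is a basis of
$\fa$, $c_1,c_2\in\fa$ and
\begin{equation}\label{sym}
\la b_1,c_2\ra=\la b_2,c_1\ra .
\end{equation}
By a change of basis in $\Span\{x_1,x_2\}$ and a substitution
$x_3\mapsto x_3+tx_4$, $x_4\mapsto sx_4$ with $s\ne0$ we can bring $\alpha$
into one of the forms $\alpha_1,\dots,\alpha_4$.
\end{lm}
\begin{proof}
By \eqref{sym} the operator $S$ on $\fa$ with $Sb_i=c_i$ is self-adjoint.
Changing $x_1,x_2$ leaves $S$ fixed and turns $b_1,b_2$ into any basis
$a_1,a_2$ we wish. The substitution replaces $S$ by $sS+t$. So we may assume
that $S$ is trace-free, and we may rescale it. If $S=0$, we get $\alpha_4$.

Let $S\ne0$. If $\fa$ is definite, a multiple of $S$ is a reflection. It
interchanges the vectors of some orthonormal basis, and we get $\alpha_1$. If
$\fa$ is indefinite, then $Sa_1=pa_2$ and $Sa_2=qa_1$ in a Witt basis, where we
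may assume $p\ne0$. Passing to the basis $ca_1,c^{-1}a_2$ multiplies $q/p$ by
$c^{-4}$. Hence we can achieve $p=1$ and $q=1,-1$ or $0$. This gives
$\alpha_1$, $\alpha_2$ or $\alpha_3$.
\end{proof}

\begin{pr}\label{P45}
If $d=5$, then $\omega$ is equivalent to $(x_1x_2+x_3x_4)x_5$. If $d=4$, then
it is equivalent to one of
\[
\alpha_1,\quad\alpha_2,\quad\alpha_3,\quad\alpha_4+x_1x_2x_4,\quad
\alpha_7+\gamma_0 .
\]
\end{pr}
\begin{proof}
Here $\dim W\le2$, so all $D_i$ vanish. We put $\fa=W$ and write
$\omega=\gamma+\sum\beta_ka_k$ as in Lemma~\ref{Lshift}(i). By \eqref{supp} the
$\beta_k$ are linearly independent.

If $d=5$, then $W=0$. A trivector on $\RR^5$ is dual to a 2-form, so a non-zero
one equals $x_1x_2x_3$ or $(x_1x_2+x_3x_4)x_5$ in a suitable basis. The first
is excluded by \eqref{supp}. Now let $d=4$. Every trivector on $\RR^4$ is a
product of three vectors, so $W\ne0$ by \eqref{supp}.

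If $\dim W=1$, then \eqref{J4} says $\beta_1\beta_1=0$, hence $\beta_1=x_1x_3$
in a suitable basis. By Lemma~\ref{Lshift}(i) we may assume $\gamma=x_2vx_4$
with $v\in\Span\{x_1,x_3\}$, and $v\ne0$ by \eqref{supp}. Choosing the factors
of $\beta_1$ such that $x_3=v$ we get $\alpha_7+\gamma_0$.

Let $\dim W=2$. The exterior product is a symmetric bilinear form of signature
$(3,3)$ on $\Lambda^2\fz$, whose isotropic elements are the products of two
vectors. The space $\{\beta_1,\beta_2\}^\perp$ has dimension four. Therefore it
contains a positive and a negative element, hence two isotropic elements with
non-zero product. These are $x_1x_2$ and $x_3x_4$ for some basis of $\fz$. In
this basis
\[
\omega=\gamma+\sum_{i=1}^2x_i(x_3b_i+x_4c_i),
\]
where the $b_i,c_i$ span $\fa$, and \eqref{J4} becomes \eqref{sym}.

We may assume that $b_1,b_2$ are independent. Indeed, if no change of the basis
$x_3,x_4$ achieves this, then all linear combinations of the tensors
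$\sum x_i\otimes b_i$ and $\sum x_i\otimes c_i$ have rank at most one. The
second factors of these two tensors span $\fa$, so their first factors are
proportional. We can then arrange $b_2=c_2=0$ and interchange the pairs
$(x_1,x_2)$ and $(x_3,x_4)$.

Lemma~\ref{Lpencil} now gives $\omega=\gamma+\alpha_j$ with $j\le4$, and we
apply Lemma~\ref{Lshift}(i). For $j\le3$ it removes $\gamma$, because
$(x_2x_3+x_1x_4)\wedge\fz=\Lambda^3\fz$. For $j=4$ it reduces $\gamma$ to
$\mu x_1x_2x_4$. Here $\mu\ne0$ by \eqref{supp}, and we rescale $x_4$.
\end{proof}

\begin{pr}\label{P3}
If $d=3$, then $\omega$ is equivalent to one of
\begin{gather*}
x_1x_2x_3,\qquad x_1x_2a_1+x_1x_3a_2,\qquad x_1x_2a_1+x_1x_3a_2+x_2x_3a_3,\\
x_1x_2y_3+\eta\quad\text{with}\quad
\eta\in\{\alpha_1,\ \alpha_2,\ \alpha_3,\ \alpha_5+\kappa\gamma_0,\ \alpha_6,\
\alpha_7+\gamma_0\},\\
x_1(x_2y_4+x_3y_5+x_4x_5)+\kappa x_2x_3x_5 .
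\end{gather*}
In the first line the order of the signs $\eps_k$ can be prescribed.
\end{pr}
\begin{proof}
We have $\dim W\le4$ and distinguish two cases.

\subsubsection*{Case I: all $D_i$ vanish}
If $W=0$, then $\omega=x_1x_2x_3$. Otherwise write
$\omega=\gamma+\sum\beta_ka_k$ for any orthonormal basis $(a_k)$ of $W$. The
$\beta_k$ are independent by \eqref{supp}, and Lemma~\ref{Lshift}(i) removes
$\gamma$. A matrix $T\in GL(\fz)$ acts on $\Lambda^2\fz$ by its cofactor matrix
$\det T\cdot(T^{-1})^\top$, and every matrix of positive determinant arises in
this way. After replacing $a_1$ by $-a_1$ if necessary, we may therefore assume
that $(\beta_k)$ is an initial segment of $(x_1x_2,x_1x_3,x_2x_3)$. By
\eqref{supp} its length is at least two.

\subsubsection*{Case II: some $D_i$ is non-zero}
Now $W_1\ne0$. We denote the basis of $\fz$ by $x_1,x_2,x_4$ and let $x_3$ be a
non-zero vector in the last non-zero $W_k$. All $D_i$ annihilate $x_3$, so
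$x_3\perp W_1$. In particular $x_3$ is isotropic, and we can write
$W=\RR x_3\oplus\fa\oplus\RR y_3$ with $\dim\fa\le2$. The $D_i$ induce zero on
$(\RR x_3\oplus\fa)/\RR x_3$. Hence $D_i=x_3b_i$ with $b_i\in\fa$.

The bivector $\omega(x_3,\cdot,\cdot)$ lies in $\Lambda^2\fz$, and it is
non-zero since $x_3$ is not central. Choose the basis of $\fz$ such that it
equals $x_1x_2$. Then $\la x_3,w_{12}\ra=1$, and $w_{i4}=c_i-\mu_ix_3$ with
$c_i\in\fa$, $\mu_i\in\RR$ for $i=1,2$. Equation \eqref{J3} reads
\[
b_4+\bigl(\la b_2,c_1\ra-\la b_1,c_2\ra-\la b_4,w_{12}\ra\bigr)x_3=0,
\]
so it is equivalent to $b_4=0$ together with \eqref{sym}. With
$H=\Span\{x_3,x_4\}\oplus\fa$ we obtain
\[
\omega=x_1x_2y+x_1B_1+x_2B_2,\qquad y\in y_3+H,\qquad
B_i=x_3b_i+x_4c_i+\mu_ix_3x_4\in\Lambda^2H .
\]
By \eqref{supp} the supports of $B_1$ and $B_2$ span $H$. So the $b_i,c_i$ span
$\fa$, and Lemma~\ref{Lshift}(ii) lets us take $y=y_3$. Thus
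\begin{equation}\label{shape}
\omega=\lambda x_1x_2y_3+\sum_{i=1}^2x_i(x_3b_i+x_4c_i+\mu_ix_3x_4),
\qquad\lambda\ne0 .
\end{equation}
We allow the factor $\lambda$ so that we are free to change the basis
$x_1,x_2$, to rescale $x_4$, and to rescale $x_3$ and $y_3$ inversely to each
other. Two more operations preserve the shape \eqref{shape}:
\begin{itemize}
\item[(A)] replace each $c_i$ by $c_i+tb_i$, where $t\in\RR$;
\item[(B)] replace each $\mu_i$ by $\mu_i+\la u,b_i\ra+\la v,c_i\ra$, where
$u,v\in\fa$.
\end{itemize}
For (A) substitute $x_3\mapsto x_3+tx_4$. For (B) substitute
\[
a\mapsto a+\la u,a\ra x_4-\la v,a\ra x_3\quad(a\in\fa),\qquad
y_3\mapsto y_3+v-\tfrac12\la v,v\ra x_3,
\]
and then restore the term $\lambda x_1x_2y_3$ by Lemma~\ref{Lshift}(ii).

If $b_1,b_2$ are dependent, we may assume $b_2=0$. Then $b_1\ne0$, and
$c_2\perp b_1$ by \eqref{sym}. This leaves three possibilities.

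\subsubsection*{Case II.1: $b_1,b_2$ are independent}
We remove $\mu_1,\mu_2$ by (B). Lemma~\ref{Lpencil} gives
$\omega=\lambda x_1x_2y_3+\alpha_j$, and $j\ne4$ by \eqref{supp}. Multiplying
$x_1,x_2,y_3$ by $t$ and $x_3,x_4$ by $t^{-1}$ fixes $\alpha_j$ and multiplies
$\lambda$ by $t^3$. So we can achieve $\lambda=1$.

\subsubsection*{Case II.2: $b_2=0$ and $b_1$ is not isotropic}
We rescale $x_3$ so that $b_1=a_1$ is a unit vector. By (A) we may assume that
$c_1$, like $c_2$, is orthogonal to $a_1$.

If $\dim\fa=1$, then $c_1=c_2=0$, and (B) gives
$\omega=\lambda x_1x_2y_3+\alpha_7+\mu_2\gamma_0$. Here $\mu_2\ne0$ by
\eqref{supp}. Rescaling $x_2$ and $x_4$ we get $\lambda=\mu_2=1$.

If $\dim\fa=2$, then $\sum x_ix_4c_i=xx_4a_2$ with $0\ne x\in\Span\{x_1,x_2\}$.
If $x\notin\RR x_1$, we take $x$ as the new $x_2$. Then (B) removes both
$\mu_i$, and rescaling $x_2$ and $x_4$ gives $x_1x_2y_3+\alpha_6$. If
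$x\in\RR x_1$, we rescale $x_2$ and $x_4$ and use (B) to get
$x_1x_2y_3+\alpha_5+\mu_2\gamma_0$. The substitution
\[
(x_1,x_2,x_3,x_4,y_3,a_2)\mapsto
(tx_1,\ t^{-2}x_2,\ t^{-1}x_3,\ \pm t^{-1}x_4,\ ty_3,\ \pm a_2)
\]
multiplies $\mu_2$ by $\pm t^{-4}$ and fixes the other terms. So we can achieve
$\mu_2\in\{0,1\}$.

\subsubsection*{Case II.3: $b_2=0$ and $b_1$ is isotropic}
Now $\fa$ is an indefinite plane and $c_2\in\RR b_1$, hence
$c_1\notin\RR b_1$. By (A), (B) and rescaling of $x_2,x_4$ we may assume that
$b_1,c_1$ is a Witt basis, $\mu_1=0$ and $\lambda=1$. We rename
$x_4,x_3,y_3,b_1,c_1$ as $x_3,x_4,y_4,x_5,y_5$ and get
\[
\omega=x_1(x_2y_4+x_3y_5+x_4x_5)+x_2x_3p,\qquad p\in\Span\{x_4,x_5\}.
\]
Let $SL(2,\RR)$ act in the standard way on each of the pairs $(x_2,x_3)$,
$(x_4,x_5)$ and dually on $(y_4,y_5)$. These substitutions fix the first
summand and $x_2x_3$. They move $p$ to $0$ or to $x_5$.
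\end{proof}

\begin{pr}\label{P2}
If $d=2$, then $\omega$ is equivalent to one of
\begin{gather*}
x_1x_2a_1,\qquad x_1x_2y_3+x_1x_3a_1,\qquad x_1x_2y_3+x_1x_3a_1+x_2x_3a_2,\\
x_1(x_2y_3+x_3y_4+x_4a_1)+\kappa x_2x_4x_3,\qquad
x_1(x_2y_3+x_3y_4+x_4a_1)+x_2x_3a_2 .
\end{gather*}
In the third form the order of the signs $\eps_1,\eps_2$ can be prescribed.
\end{pr}
\begin{proof}
Here $\omega=x_1x_2w+x_1D_1+x_2D_2$, and $W$ is spanned by the vectors
$D_1^iD_2^jw$. Consider the \emph{moments} $m_{ij}=\la D_1^iD_2^jw,w\ra$. We
have
\[
\la D_1^iD_2^jw,D_1^kD_2^lw\ra=(-1)^{k+l}m_{i+k,j+l}.
\]
As $W$ is non-degenerate, the moments also determine the linear relations
between these vectors. Hence they determine $(W,w,D_1,D_2)$ up to isometry, and
$\omega$ up to equivalence. Moments of odd order $i+j$ vanish by antisymmetry.

Let $W_N$ be the last non-zero $W_k$. By the formula above, $N$ is the highest
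order of a non-zero moment. Since $N<\dim W\le6$, we have $N\in\{0,2,4\}$.

A change of basis in $\fz$ transforms $(D_1,D_2)$ by an arbitrary invertible
matrix and multiplies $w$ by its determinant. Moreover,
Lemma~\ref{Lshift}(ii) allows us to replace $w$ by $w+cD_1^kw$ for $k=2,4$.
This has the effect
\begin{equation}\label{mom}
m_{ij}\ \mapsto\ m_{ij}+2c\,m_{i+k,j}+c^2m_{i+2k,j}.
\end{equation}

If $N=0$, then $m_{00}$ is the only non-zero moment.

If $N=2$, we diagonalise the quadratic form $\la(sD_1+tD_2)^2w,w\ra$, so that
$m_{11}=0$ and $m_{20}\ne0$. Then we remove $m_{00}$ by \eqref{mom}. Only
$m_{20}$ and possibly $m_{02}$ remain. If both are non-zero, we can interchange
them.

If $N=4$, the inner product induces a pairing of $W_1/W_2$ with $W_3/W_4$. Its
rank is at most one, since otherwise $\dim W\ge1+2+1+2+1=7$. So we may assume
$D_2w\perp W_3$, which means that $m_{40}$ is the only non-zero moment of order
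four. If $m_{02}\ne0$, we remove $m_{11}$ by adding a multiple of $D_2$ to
$D_1$. Then we remove $m_{20}$ by \eqref{mom} with $k=2$, and afterwards
$m_{00}$ with $k=4$. Only $m_{40}$ and at most one of $m_{11},m_{02}$ remain.

Finally, $x_1\mapsto sx_1$, $x_2\mapsto tx_2$ multiplies $m_{ij}$ by
$s^{i+2}t^{j+2}$. In each case the exponent vectors of the remaining moments
are linearly independent. So we can make these moments $\pm1$, and we can also
change the sign of $m_{11}$. The non-zero moments are now given by one of
\begin{gather*}
m_{00}=\eps_1;\qquad m_{20}=-\eps_1;\qquad
m_{20}=-\eps_1,\ m_{02}=-\eps_2;\\
m_{40}=\eps_1,\ m_{11}=\kappa;\qquad m_{40}=\eps_1,\ m_{02}=-\eps_2 .
\end{gather*}

It remains to compare this with the five trivectors in the proposition. In the
first one $w=a_1$, and in the others $w=y_3$. An operator $x_3a_k$ acts by
$y_3\mapsto a_k\mapsto-\eps_kx_3\mapsto0$. In the last two trivectors $D_1$
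acts by
\[
y_3\mapsto y_4\mapsto a_1\mapsto-\eps_1x_4\mapsto\eps_1x_3\mapsto0 .
\]
In the fourth one $D_2=\kappa\eps_1D_1^3$, and in all others $D_1D_2=D_2D_1=0$.
So in each case the $D_i$ are commuting and nilpotent, $w$ generates $W$, and
the moments are those just listed, in the same order.
\end{proof}

We can now state the classification. Let $r$ be the dimension of the space of
operators by which $\fg$ acts on $W$, that is, of the span of the $D_i$.

\begin{theo}\label{T}
The 55 trivectors in the following table define reduced nilpotent metric Lie
algebras. Every reduced nilpotent metric Lie algebra of dimension at most 10,
and in particular every non-abelian indecomposable one, is isomorphic to
exactly one of them. The three algebras with $\omega=\alpha_1$ are
decomposable, and the other 52 are indecomposable.
\end{theo}

\begin{center}
\renewcommand\arraystretch{1.15}
\begin{tabular}{llcccc}
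\hline
case in \cite{K}&$\omega$&$\dim\fg$&$d$&$r$&entries\\ \hline
1&$(x_1x_2+x_3x_4)x_5$&10&5&0&1\\
2&$x_1(x_2y_4+x_3y_5+x_4x_5)+\kappa x_2x_3x_5$&10&3&1&2\\
3(a)&$x_1(x_2y_3+x_3y_4+x_4a_1)+\kappa x_2x_4x_3$&9&2&$1+\kappa$&4\\
3(b,c)$^*$&$x_1(x_2y_3+x_3y_4+x_4a_1)+x_2x_3a_2$&10&2&2&4\\
4(a,b)&$x_1x_2y_3+\alpha_j$,\quad $j=1,2,3$&10&3&2&5\\
4(a,b)$^*$&$x_1x_2y_3+\alpha_5+\kappa\gamma_0$&10&3&1&8\\
4(a,b)$^*$&$x_1x_2y_3+\alpha_6$&10&3&1&4\\
4(c)&$x_1x_2y_3+\alpha_7+\gamma_0$&9&3&1&2\\
5(a,b)&$\alpha_j$,\quad $j=1,2,3$&10&4&0&5\\
5(a,b)&$\alpha_4+x_1x_2x_4$&10&4&0&3\\
5(c)&$\alpha_7+\gamma_0$&9&4&0&2\\
6(a)&$x_1x_2y_3+x_1x_3a_1$&7&2&1&2\\
6(b)&$x_1x_2y_3+x_1x_3a_1+x_2x_3a_2$&8&2&2&3\\
7(a)&$x_1x_2x_3$&6&3&0&1\\
7(b)&$x_1x_2a_1+x_1x_3a_2$&8&3&0&3\\
7(c)&$x_1x_2a_1+x_1x_3a_2+x_2x_3a_3$&9&3&0&4\\
8&$x_1x_2a_1$&5&2&0&2\\ \hline
\end{tabular}
\end{center}

\noindent
In the rows marked $*$ all four ordered pairs $(\eps_1,\eps_2)$ are taken. In
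the other rows one basis is fixed for each signature of $\fa$, where
$\alpha_2$ and $\alpha_3$ occur only for indefinite $\fa$.

\begin{proof}
The table is complete by Propositions \ref{P45}--\ref{P2}.

\medskip\noindent
\emph{The entries are reduced nilpotent Lie algebras.}
In each entry two distinct monomials have at most one common factor.
Contracting with pairs of dual basis vectors, we see that $\supp\omega$ is
spanned by all symbols that occur. Its orthogonal space $\fz$ is spanned by
those $x_i$ for which $y_i$ does not occur. Hence $\fz\subset\supp\omega$, and
$\omega$ has the form \eqref{omega}, with $d$ and $r$ as stated.

We check the conditions of Lemma~\ref{Ljac}. For $d=2$ this was done above, and
in cases 1 and 7 they are trivial. Cases 2 and 4 have the shape \eqref{shape},
up to renaming. There the operators $x_3b_i$ are nilpotent and commute, and
\eqref{J3} reduces to \eqref{sym}. In case 5 the $D_i$ vanish and \eqref{J4}
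reduces to \eqref{sym}. Both sides of \eqref{sym} are zero, except for
$\alpha_1$ with definite $\fa$, where they are $\eps_1=\eps_2$.

\medskip\noindent
\emph{The entries are pairwise non-isomorphic.}
The triple $(\dim\fg,d,r)$ is an invariant, and within a row the signature of
$\fg$ determines that of $\fa$. This leaves four triples to consider.

For $(10,2,2)$ the sign $\eps_1$ is that of the semi-definite space
$W_2=\Span\{a_1,x_3,x_4\}$.

For $(10,3,1)$ the space $W_1$ is isotropic in case 2. In case 4 it equals
$\Span\{a_1,x_3\}$ and determines $\eps_1$. The kernel of the action of $\fg$
on $W$ is $x_1^\perp$, so the 4-vector $x_1\omega$ is canonical up to a
non-zero factor. In the three rows concerned it equals
\[
\kappa x_1x_2x_3x_5,\qquad \kappa x_1x_2x_3x_4,\qquad x_1x_2x_4a_2 .
\]
Only the last one has non-isotropic support, and the first two determine
$\kappa$.

For $(10,3,2)$ and $(10,4,0)$ consider $I=\fg^4+\fz=\Span\{x_1,\dots,x_4\}$. If
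$v\in I^\perp$, then $\omega(v,\cdot,\cdot)\in\Lambda^2I$. Its exterior square
defines a canonical quadratic form on $I^\perp/I$ with values in the line
$\Lambda^4I$. Put $s=\la v,a_1\ra$ and $t=\la v,a_2\ra$. For
$\alpha_1,\dots,\alpha_4$ this form is $2x_1x_2x_3x_4$ times
\begin{equation}\label{pf}
t^2-s^2,\qquad t^2+s^2,\qquad t^2,\qquad 0,
\end{equation}
respectively. So it determines the index of $\alpha_j$.

\medskip\noindent
\emph{Decomposability.}
The orthogonal summands of a reduced algebra are reduced, so by the table they
have dimension at least 5. Thus the decomposable entries are exactly the sums
of two algebras from case 8. There are three such sums, distinguished by their
signatures. In a suitable basis they have $\omega=x_1x_3a_1+x_2x_4a_2$. Their
triple is $(10,4,0)$, and the quadratic form above is a non-zero multiple of
$st$. By \eqref{pf} they are the three entries with $\omega=\alpha_1$.
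\end{proof}

\subsubsection*{Comparison with the list in \cite{K}}
The algebra $\fd_{\alpha,\gamma}(\fl,\fa)$ of \cite{K} is the space
$\fl^*\oplus\fa\oplus\fl$, with the inner product of $\fa$ and the dual pairing
of $\fl^*$ and $\fl$. Let $(y_i)$ be a basis of $\fl$ and let $(x_i)$ be the
dual basis, which is called $(\sigma^i)$ there. Then the trivector of
$\fd_{\alpha,\gamma}(\fl,\fa)$ is
\[
\omega=\sum_{i<j}x_ix_j[y_i,y_j]_\fl+\alpha+\gamma .
\]
Put $(Y,Z)=(y_4,y_5)$ in case 2, $(Z,Y)=(y_3,y_4)$ in case 3 and $Y=y_3$ in
case 6. The forms $\alpha_5',\alpha_6'$ of \cite{K} are $\alpha_5,\alpha_6$
with the signs $\eps_1\ne\eps_2$ in the other order. With this translation the
list in \cite[Theorem~1]{K} consists of our 55 entries and of
$x_1x_2y_3+\alpha_6+\gamma_0$ for the four pairs $(\eps_1,\eps_2)$. These four
are repetitions. Indeed, with $\eps=\eps_2$ the isometric substitution
\[
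y_3\mapsto y_3+\eps a_2-\tfrac\eps2x_3,\qquad a_2\mapsto a_2-x_3,\qquad
a_1\mapsto a_1+\tfrac\eps2x_2,\qquad x_4\mapsto x_4+\eps x_1
\]
maps $x_1x_2y_3+\alpha_6$ to
\[
x_1x_2\bigl(y_3+\eps a_2-\tfrac\eps2x_3\bigr)
+x_1x_3\bigl(a_1+\tfrac\eps2x_2\bigr)+x_2(x_4+\eps x_1)(a_2-x_3)
=x_1x_2y_3+\alpha_6+\gamma_0 .
\]
Hence Theorem~\ref{T} contains the theorem of \cite{K} with these four
repetitions deleted.

\end{document}
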